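\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ps}{\mathrm{P}^*}
\newcommand{\Es}{\mathrm{E}^*}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\vel}{\overline{\mathrm{v}}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\distto}{\xrightarrow{\mathrm{d}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
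\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Exact asymptotics at the critical bias]{Exact asymptotics for critically biased random walk in one-dimensional percolation models of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study biased random walk on bond percolation on $\Z\times H$ conditioned to have a bi-infinite open path, where $H$ is a finite connected graph. For the ladder, L\"ubbers and Meiners showed that at the critical bias the displacement $X_n$ lies between two multiples of $n/\log n$ with probability tending to one.

For every $H$ with at least two vertices, we identify the critical bias and prove that $X_n\log n/n$ converges in probability to a constant $\kappa$. This is a special case of a law of large numbers that holds throughout the critical window. We also determine the fluctuations around $\kappa n/\log n$, a law of the iterated logarithm and an integral test for the lower envelope. Away from criticality we find all subsequential limit laws in the nondiffusive regimes. On the ladder we compute $\kappa$, and we show that the rescaled walk has a Gaussian limit at half the critical bias and fails to converge in law at every larger bias.

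\smallskip\noindent
{\bf Subclass:} MSC 60K37 $\cdot$ MSC 82B43
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

A strong bias slows down a random walk on a percolation cluster, because it holds the walk in dead ends. For supercritical percolation on $\Z^d$ this was proved by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}. Fribergh and Hammond \cite{FH} showed that a single critical bias separates positive from zero speed, and Bowditch and Croydon \cite{BC} studied the anomalous fluctuations below this value. At the critical bias itself, Dhar and Stauffer \cite{DS} predicted a displacement of order $n/\log n$.

Axelson-Fisk and H\"aggstr\"om \cite{AH1} constructed percolation on one-dimensional lattices conditioned to have a bi-infinite open path. In \cite{AH2} they computed the critical bias $\lc$ of the walk when the lattice is the ladder. For this walk, Gantert, Meiners and M\"uller \cite{GMM} proved a central limit theorem for $\lambda<\lc/2$. L\"ubbers and Meiners \cite{LM}, whose paper is the closest to the present one, showed that at $\lambda=\lc$ the displacement $X_n$ satisfies
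\begin{equation}\label{eq:LM}
\Prob\big(c_1\le X_n\log n/n\le c_2\big)\to1
\end{equation}
for some $0<c_1<c_2<\infty$. For the other biases $\lambda\ge\lc/2$ they proved tightness of the rescaled displacement. They expected convergence along subsequences only, as in the work of Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} on Galton--Watson trees. Gantert and Klenke \cite{GK1} later showed that the duration of one excursion into a trap of geometric length does not have a regularly varying tail. In \cite{GK2} they computed the speed of a related walk on spanning trees of the ladder.

In this paper we replace the interval in \eqref{eq:LM} by a single constant, and we describe the deviations from it both in law and almost surely. We also obtain the expected subsequential limits and decide, for the ladder, when the whole sequence converges. Apart from the explicit formulas and this last point, the results hold on strips and cylinders of any width. There, traps are no longer line segments: they may branch, contain cycles and overlap. To our knowledge, even the value of the critical bias had not been determined in that setting.

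\subsection{Model description}

Fix a finite connected graph $H$ with at least two vertices, a vertex $o\in H$ and $p=1-q\in(0,1)$. Let $G=\Z\times H$ be the Cartesian product and $\zero=(0,o)$. The ladder is the case in which $H$ is a single edge. The first coordinate $\x(v)$ of a vertex is its \emph{level}. Edges inside a level are \emph{vertical} and the others are \emph{horizontal}.

Let $\Q$ be i.i.d.\ bond percolation on $G$ with parameter $p$. The \emph{layer} $\xi_x$ of a configuration $\omega$ consists of the open vertical edges in level $x$ and the open edges between levels $x$ and $x+1$. The \emph{slab} $[x,y)$ is the graph on the levels $x,\dots,y$ whose edges are those of $\xi_x,\dots,\xi_{y-1}$. A \emph{crossing cluster} of the slab is a component that meets both level $x$ and level $y$. Put
\[
Z_j(n):=\Q\big([0,n)\text{ has at least $j$ crossing clusters}\big),\qquad \Lambda_j:=\lim_{n\to\infty}Z_j(n)^{1/n}.
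\]
By Lemma \ref{lem:env} below, $0<\Lambda_2<\Lambda_1<1$. We define
\begin{equation}\label{eq:lc}
r:=\Lambda_2/\Lambda_1,\qquad \lc:=\tfrac12\log(1/r).
\end{equation}
For the ladder, $r=\frac12\big(1+2pq-\sqrt{1+4p^2q^2}\big)$, see Section \ref{sec:ladder}, so $\lc$ is the critical bias of \cite{AH2}.

The law $\Q$ conditioned on $[-N_1,N_2)$ having a crossing cluster converges weakly, as $N_1,N_2\to\infty$, to a translation invariant law $\Ps$. Under $\Ps$ there is a unique infinite cluster $\Cl$. See \cite{AH1} or Appendix \ref{app}.

Given $\omega$ and a bias $\lambda>0$, give each edge $\langle u,v\rangle$ of $G$ the conductance $e^{\lambda(\x(u)+\x(v))}$. The walk $(Y_n)_{n\ge0}$ selects an edge of $G$ at its current position with probability proportional to the conductance. It crosses the edge if it is open and does not move otherwise. We write $P_\omega$, $E_\omega$ for its law and expectation, and $X_n:=\x(Y_n)$. Under the annealed law $\Prob=\Prob_\lambda$, the configuration has law $\Ps(\,\cdot\mid\zero\in\Cl)$ and $Y_0=\zero$. Throughout,
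\[
\alpha:=\lc/\lambda,\qquad \beta:=e^{2\lambda},\qquad\text{so that } r=\beta^{-\alpha}.
\]

\subsection{Main results}

\begin{theorem}\label{thm:critical}
For every $\lambda>0$, $X_n/n$ converges $\Prob$-a.s.\ to a constant $\vel=\vel(\lambda)$, which is positive if and only if $\lambda<\lc$. There is $\kappa=\kappa(H,p)\in(0,\infty)$ such that, at $\lambda=\lc$,
\[
\frac{X_n}{n/\log n}\to\kappa\qquad\text{in probability.}
\]
More generally, for every sequence $\lambda_n\to\lc$ and every $\varepsilon>0$,
\begin{equation}\label{eq:window}
\lim_{n\to\infty}\Prob_{\lambda_n}\Big(\Big|\frac{X_n}{n}\int_1^n t^{-\lc/\lambda_n}\,\dd t-\kappa\Big|>\varepsilon\Big)=0 .
\end{equation}
Moreover, $\vel(\lambda)\sim\kappa\,(1-\lambda/\lc)$ as $\lambda\uparrow\lc$.
\end{theorem}

Thus the critical window has width $1/\log n$. If $(\lc/\lambda_n-1)\log n\to y\ne0$, then $X_n\log n/n\to\kappa y/(1-e^{-y})$ in probability.

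The finer results involve a nonzero finite measure $\nu=\nu_\lambda$ with compact support in $(0,\infty)$ and a real number $b$, both provided by Proposition \ref{prop:key}. Write
\[
\nu_k:=\int w^k\,\nu(\dd w),\qquad \Phi(s):=\int\frac{sw}{1+sw}\,\nu(\dd w),\quad \operatorname{Re}s\ge0 .
\]
The constant in Theorem \ref{thm:critical} is $\kappa=2\lc/\nu_1$, with $\nu_1$ evaluated at $\lambda=\lc$. For $\alpha<2$ let
\[
\Psi(s):=\begin{cases}
\sum_{m\in\Z}r^m\Phi(\beta^ms),&\alpha<1,\\[2pt]
bs+\sum_{m\in\Z}r^m\big(\Phi(\beta^ms)-\nu_1\beta^ms\,\ind_{\{m<0\}}\big),&\alpha=1,\\[2pt]
\sum_{m\in\Z}r^m\big(\Phi(\beta^ms)-\nu_1\beta^ms\big),&1<\alpha<2,
\end{cases}
\]
and, for $t>0$,
\[
\Psi_t(s):=t^\alpha\Psi(s/t)-\ind_{\{\alpha=1\}}\,\kappa^{-1}s\log t .
\]
Shifting $m$ by one shows that $\Psi_{\beta t}=\Psi_t$. Since $sw/(1+sw)=\int_0^\infty(1-e^{-swy})e^{-y}\dd y$, there is a L\'evy process $(U^t_y)_{y\ge0}$ without negative jumps such that $\E[e^{-sU^t_y}]=e^{-y\Psi_t(s)}$. Its L\'evy measure has tail $y\mapsto t^\alpha\Pi(ty)$, where
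\[
\Pi(y):=\sum_{m\in\Z}r^m\int e^{-y/(\beta^mw)}\,\nu(\dd w).
\]
We say that a sequence $u_n\to\infty$ has \emph{phase} $t>0$ if $u_n\beta^{-j_n}\to t$ for some integers $j_n$. Every sequence tending to infinity has a subsequence with a phase.

\begin{theorem}\label{thm:fluct}
In \emph{(a)--(c)}, let $n\to\infty$ along a subsequence on which $a_n$ has phase $t$.
\begin{enumerate}[(a)]
\item If $\alpha=1$ and $a_n=\kappa n/\log n$, then $n/X_n-\kappa^{-1}\log a_n\distto U^t_1$.
\item If $\alpha<1$ and $a_n=n$, then $X_n/n^\alpha\distto\inf\{y:U^t_y>1\}$.
\item If $1<\alpha<2$ and $a_n=(\vel n)^{1/\alpha}$, then $(X_n-\vel n)/(\vel a_n)\distto-U^t_1$.
\item If $\alpha=2$, then $(X_n-\vel n)/\sqrt{n\log n}$ converges in law, along the whole sequence, to a centred Gaussian variable with variance $\vel^3\nu_2/\lc$.
\end{enumerate}
In \emph{(a)--(c)} the whole sequence converges in law if and only if
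\begin{equation}\label{eq:criterion}
\int w^{\alpha+\imag\pi k/\lambda}\,\nu(\dd w)=0\qquad\text{for all }k\in\Z\setminus\{0\}.
\end{equation}
\end{theorem}

The convergence in Theorem \ref{thm:critical} at $\lambda=\lc$ does not hold almost surely. The next theorem gives both envelopes.

\begin{theorem}\label{thm:as}
Let $\lambda=\lc$.
\begin{enumerate}[(a)]
\item The number $\gamma_*:=\inf_{t>0}\max_{s>0}(\Psi_t(s)-1)/s$ is finite and, $\Prob$-a.s.,
\[
\liminf_{n\to\infty}\Big(\frac{\kappa n}{X_n}-\log n+\log\log n+\log\log\log n\Big)=\log\kappa+\kappa\gamma_* .
\]
\item Let $f:\N\to(0,\infty)$ be nondecreasing with $f(n)/n$ nonincreasing. Then, $\Prob$-a.s., $\liminf_n X_n/f(n)$ is $\infty$ if $\sum_nf(n)/n^2<\infty$ and $0$ otherwise.
\end{enumerate}
In particular, the set of limit points of $X_n\log n/n$ is $\Prob$-a.s.\ equal to $[0,\kappa]$.
\end{theorem}

On the ladder, $\nu$ can be computed. Let $K\ge0$ satisfy
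\begin{equation}\label{eq:K}
K\overset{\mathrm{law}}{=}\frac{B_1(B_2+K)}{e^{2\lambda}+2e^\lambda(B_2+K)},
\end{equation}
where $B_1,B_2,K$ on the right are independent and $B_1,B_2$ are Bernoulli variables with parameters $r/q<1$ and $p$. Iteration of \eqref{eq:K} stops as soon as a copy of $B_1$ vanishes. So $K$ is a finite random continued fraction and its law is unique.

\begin{theorem}\label{thm:ladder}
For the ladder, $\nu$ is $pq(1-r)/\sqrt{1+4p^2q^2}$ times the law of
\[
\frac{1+2\cosh\lambda}{1-e^{-2\lambda}}\Big(\frac1{\sinh\lambda}+\frac1{1+K}\Big).
\]
Consequently, with $K$ taken at $\lambda=\lc$,
\[
\kappa=\frac{2\lc\sqrt{1+4p^2q^2}}{pq\,(1+2\cosh\lc)\,\big(1/\sinh\lc+\E[1/(1+K)]\big)} .
\]
Condition \eqref{eq:criterion} fails for every $p\in(0,1)$ and every $\lambda>\lc/2$.
\end{theorem}

For $p=1/2$ the formula gives $\kappa\approx0.964$. By Theorems \ref{thm:fluct} and \ref{thm:ladder}, the non-convergence expected in the arXiv version of \cite{LM} occurs at every $\lambda>\lc/2$, but not at $\lambda=\lc/2$. For other graphs $H$ we do not know whether \eqref{eq:criterion} can hold for exceptional parameters.

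Section \ref{sec:reg} sets up the regeneration structure and states Proposition \ref{prop:key}, an expansion of the Laplace transform of a regeneration time with a polynomially smaller error. Theorems \ref{thm:critical}--\ref{thm:as} are deduced from it in Section \ref{sec:main}. The proposition and Theorem \ref{thm:ladder} are proved in Section \ref{sec:key}. Appendix \ref{app} contains the facts about $\Ps$ that we use.

\section{Regeneration points and times}\label{sec:reg}

The constants $c,C\in(0,\infty)$ and $\theta\in(0,1)$ may change from line to line. They depend only on $H$, $p$ and a compact subinterval of $(0,\infty)$ in which $\lambda$ is allowed to vary.

Let $\omega_{\ge x}$ be the open subgraph on the levels $\ge x$, and let $\F_x$ be generated by $(\xi_y)_{y\ge x}$. A \emph{state} is a partition of $H$ with one distinguished block, and $\one$ is the state with a single block. A state $\sigma$ at level $y$ and a sequence of layers $\eta=(\eta_x,\dots,\eta_{y-1})$ produce a state $\eta\sigma$ at level $x$. Its blocks are the classes of vertices that are connected once each block of $\sigma$ is contracted, and the class connected to the distinguished block of $\sigma$ is distinguished. If there is no such class we write $\eta\sigma=\dagger$.

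\begin{lemma}\label{lem:env}
\begin{enumerate}[(a)]
\item We have $\Lambda_j^n\le Z_j(n)\le C\Lambda_j^n$ for $j=1,2$, and $0<r\le\Lambda_1<1$.
\item $\Ps$-a.s., each $\omega_{\ge x}$ has exactly one infinite component $\Cl_x$. It meets level $x$, and $\Cl=\bigcup_x\Cl_x$. Let $\sigma_x$ be the partition of level $x$ by the components of $\omega_{\ge x}$, with the block of $\Cl_x$ distinguished. There is a function $\varphi$, positive on the possible states and with $\varphi(\dagger)=0$, such that
\begin{equation}\label{eq:doob}
\Ps\big((\xi_x,\dots,\xi_{y-1})=\eta\mid\F_y\big)=\Lambda_1^{x-y}\,\Q(\eta)\,\frac{\varphi(\eta\sigma_y)}{\varphi(\sigma_y)} .
\end{equation}
\item Given $\F_y$, the slab $[x,y)$ has at least two crossing clusters with probability at most $Cr^{y-x}$, and at least three with probability at most $C(r\Lambda_1)^{y-x}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. We turn to estimates for the walk. Let $\varpi(v)$ be the sum of the conductances of all edges of $G$ at $v$, so that $\beta^{\x(v)}\le\varpi(v)\le C\beta^{\x(v)}$. The edges on the levels $\ge x$ have total resistance at most $C\beta^{-x}$, so the walk on $\Cl$ is transient. Let $L_v$ be the number of visits to $v$ and put $g(u,v):=E_\omega[L_v\mid Y_0=u]/\varpi(v)$ for $u,v\in\Cl$.

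We use the following standard facts \cite[Chapters 2 and 9]{LP}. The function $g$ is symmetric, and $g(\cdot,v)$ is the potential of the unit current from $v$ to infinity. In particular, $g(v,v)$ is the effective resistance from $v$ to infinity, and $g(u,v)/g(v,v)$ is the probability of hitting $v$ from $u$. The wired effective resistance $g(u,u)+g(v,v)-2g(u,v)$ is at most the resistance of any open path from $u$ to $v$. Hence
\begin{align}
g(u,v)\le g(v,v)&\le C\beta^{-x}&&\text{if }v\in\Cl_x,\label{eq:g1}\\
0\le g(v,v)-g(u,v)&\le C\beta^{-x}&&\text{if $u$ and $v$ are connected in }\omega_{\ge x}.\label{eq:g2}
\end{align}
Also,
\begin{equation}\label{eq:left}
E_\omega[\#\{n:X_n\le x\}]\le C\beta^x g(Y_0,Y_0),
\end{equation}
so $X_n\to\infty$ a.s., and no current flows to $-\infty$.

\begin{definition}
The vertex $(x,o)$ is a \emph{gate} if the only edge of $\xi_{x-1}$ is the one from $(x-1,o)$ to $(x,o)$. A gate with $x\ge1$ is a \emph{regeneration point} if the walk does not visit level $x-1$ after it has reached level $x$. We write $\rho_1<\rho_2<\cdots$ for the levels of the regeneration points and $\tau_1<\tau_2<\cdots$ for their hitting times.
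\end{definition}

This is a variant of the definition used for the ladder in \cite{GMM,LM}. Besides $\Prob$ we use the law $\Prob^*$, under which $\omega$ has law $\Ps$ and $Y_0$ is the rightmost gate with level at most $0$. The $k$th \emph{piece} consists of the slab $[\rho_k,\rho_{k+1})$ and the path $(Y_n)_{\tau_k\le n\le\tau_{k+1}}$, shifted to start at level and time zero.

\begin{lemma}\label{lem:reg}
Under both $\Prob$ and $\Prob^*$, the following statements hold.
\begin{enumerate}[(a)]
\item There are a.s.\ infinitely many regeneration points. The pieces with $k\ge1$ are i.i.d., and their law is the same under the two measures.
\item The events $\{\rho_1>n\}$ and $\{\rho_2-\rho_1>n\}$ have probability at most $Ce^{-cn}$.
\item The laws of $\tau_1$ are tight, uniformly for $\lambda$ in compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the scheme of Sznitman and Zerner \cite{SZ}. Let $x\le y$ be levels of gates and $v=(x-1,o)$. The series law gives $g(v,v)=e^{\lambda}\beta^{-x}+g((x,o),(x,o))$. By \eqref{eq:g1}, the walk started at $(y,o)$ therefore visits level $x-1$ with probability at most $\min(1-c,C\beta^{x-y})$.

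Let $x_1<x_2<\cdots$ be the positive levels of gates. Make a trial at $x_1$. A trial at $x_i$ starts when the walk first reaches $x_i$. It succeeds if level $x_i-1$ is never visited afterwards, and then we put $J=\infty$. Otherwise, let $x_{i+J}$ be the first gate level not yet reached at the time of the first such visit, and make the next trial there. Given $\omega$ and the past, $J<\infty$ has probability at most $1-c$, and $j<J<\infty$ has probability at most $C\beta^{-j}$. So the conditional expectation of $e^{\delta J}\ind_{\{J<\infty\}}$ is at most $1-c/2$ for some $\delta>0$. Summing over the number of trials, we find that the index $I$ of the successful gate satisfies $E_\omega[e^{\delta I}]\le C$.

By \eqref{eq:doob}, given $\F_{x+1}$, the probability that $\xi_x$ is fully open and $(x,o)$ is a gate is at least $c$. So the number of gates on the levels $1,\dots,n$ is at least $cn$, except with probability $Ce^{-cn}$. As $\rho_1\le x_I$, this proves (b) for $\rho_1$. Together with \eqref{eq:left} and \eqref{eq:g1} it gives (c).

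If $(x,o)$ is a gate, then $\sigma_{x-1}$ is a fixed state. Hence $(\xi_y)_{y<x}$ and $(\xi_y)_{y\ge x}$ are conditionally independent. If moreover $x\ge1$, the former layers determine $Y_0$ and whether $\zero\in\Cl$. Now $\{\rho_k=x,\tau_k=n\}$ is the intersection of $\{X_j\ge x\text{ for all }j\ge n\}$ with an event determined by $(\xi_y)_{y<x}$ and $Y_0,\dots,Y_n$. On the latter event $(x,o)$ is a gate, first reached at time $n$. By the Markov property, the shifted layers and path after the $k$th regeneration are independent of those before it. Their law is that of $((\xi_y)_{y\ge0},(Y_j)_{j\geq0})$ under
\[
\Prob^*(\,\cdot\mid\zero\text{ is a gate and }X_j\ge0\text{ for all }j).
\]
The conditioning event has probability at least $c$. This proves (a) and the rest of (b).
\end{proof}

Put $\mu:=\E[\rho_2-\rho_1]\in[1,C]$ and, for small $s$ with $\operatorname{Re}s\ge0$,
\[
\psi(s):=-\mu^{-1}\log\E\big[e^{-s(\tau_2-\tau_1)}\big].
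\]

\begin{proposition}\label{prop:key}
For every $\lambda>0$ there are a nonzero finite measure $\nu$, a real number $b$ and $\varepsilon>0$ such that
\[
\Big|\psi(s)-bs-\sum_{m\ge0}r^m\Phi(\beta^ms)\Big|\le C|s|^{\min(\alpha+\varepsilon,2)}
\qquad\text{for }\operatorname{Re}s\ge0,\ |s|\le c .
\]
The measure $\nu$ is supported in $[c,C]$, its mass and $|b|$ are at most $C$, and $\varepsilon\ge c$. The moment $\nu_1$ is continuous in $\lambda$.
\end{proposition}

\section{Proofs of the main results}\label{sec:main}

\subsection{Preliminaries and notation}

Let $\tau_0:=0$, $N_n:=\max\{j:\tau_j\le n\}$ and $\Sigma(x):=\tau_{\lceil x/\mu\rceil}$ for $x>0$. Then
\begin{equation}\label{eq:dual}
\{\mu N_n<x\}=\{\Sigma(x)>n\},\qquad \E\big[e^{-s(\Sigma(x)-\tau_1)}\big]=e^{-(x+O(1))\psi(s)} .
\end{equation}
For $n\ge\tau_1$ we have $\rho_{N_n}\le X_n<\rho_{N_n+1}$. Lemma \ref{lem:reg} and Kolmogorov's maximal inequality for $\rho_j-\mu j$ give the following, also when $\lambda$ varies with $n$ in a compact set. For any $J_n\ge1$,
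\begin{equation}\label{eq:replace}
\text{if $N_n/J_n$ is tight, then $(X_n-\mu N_n)/\sqrt{J_n}$ is tight.}
\end{equation}
It is therefore enough to prove \eqref{eq:window} and the limit laws of Theorem \ref{thm:fluct} with $\mu N_n$ in place of $X_n$.

By the strong law of large numbers, $X_n/n\to\vel:=\mu/\E[\tau_2-\tau_1]$ a.s., and $1/\vel=\lim_{s\downarrow0}\psi(s)/s$. The series in Proposition \ref{prop:key} is at least $cs^\alpha$ if $\alpha<1$ and at least $cs\log(1/s)$ if $\alpha=1$. So $\vel=0$ for $\alpha\le1$, whereas
\begin{equation}\label{eq:speed}
1/\vel=b+\nu_1/(1-r\beta)<\infty\qquad\text{for }\alpha>1 .
\end{equation}

Let $\alpha<2$. The terms with $m<0$ in the definition of $\Psi$ add up to $O(|s|)$ if $\alpha<1$ and to $O(|s|^2)$ otherwise. Hence $\psi(s)=\Psi(s)+o(|s|^\alpha)$ for $\alpha\le1$, and $\psi(s)=s/\vel+\Psi(s)+o(|s|^\alpha)$ for $\alpha>1$. Thus, as $u\to\infty$, uniformly for bounded $s$ with $\operatorname{Re}s\ge0$,
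\begin{equation}\label{eq:scale}
u^\alpha\psi(s/u)=\Psi_u(s)+s\,d(u)+o(1),\qquad
d(u):=\begin{cases}0,&\alpha<1,\\ \kappa^{-1}\log u,&\alpha=1,\\ u^{\alpha-1}/\vel,&1<\alpha<2.\end{cases}
\end{equation}

\subsection{Proofs of Theorems \ref{thm:critical} and \ref{thm:fluct}}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We have $1-r\beta\sim2(\lc-\lambda)$ as $\lambda\uparrow\lc$. The asymptotics of $\vel$ now follow from \eqref{eq:speed}, the boundedness of $b$ and the continuity of $\nu_1$.

It remains to prove \eqref{eq:window}. Take $\lambda=\lambda_n$, so that $\delta:=1-\alpha\to0$, and put $\ell(u):=\int_1^ut^{-\alpha}\dd t$. Note that $\ell(Bu)-\ell(u)=u^\delta\ell(B)$ for $B,u>0$. Fix $s>0$ and let $m_0:=\lceil\log_\beta n\rceil$. We have
\[
\frac ns\,r^m\Phi(\beta^ms/n)=
\begin{cases}\beta^{\delta m}\big(\nu_1+O(\beta^{m-m_0})\big),&m<m_0,\\ O(\beta^{\delta m}\beta^{m_0-m}),&m\ge m_0.\end{cases}
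\]
The error terms add up to $O(n^\delta)$, and $\sum_{0\le m<m_0}\beta^{\delta m}=\ell(\beta^{m_0})/\ell(\beta)$. Since $\alpha+\varepsilon>1$ for large $n$, Proposition \ref{prop:key} gives
\[
\frac ns\,\psi(s/n)=\frac{\nu_1}{\ell(\beta)}\,\ell(n)+O(1+n^\delta).
\]
Here $\nu_1/\ell(\beta)\to1/\kappa$. For fixed $B>1$ and $n\ge B$ we have $\ell(n)\ge\ell(B)$ and $\ell(n)\ge(n/B)^\delta\ell(B)$. Since $\ell(B)\to\log B$ and $B$ is arbitrary, $1+n^\delta=o(\ell(n))$.

Put $x_n:=\kappa n/\ell(n)$, which tends to infinity. We have shown that $x_n\psi(s/n)\to s$ for every $s>0$. By \eqref{eq:dual} and Lemma \ref{lem:reg}(c), $\Sigma(yx_n)/n\to y$ in probability for each $y>0$. Hence $\mu N_n/x_n\to1$ in probability, and \eqref{eq:replace} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Let $\alpha<2$, let $u_n$ have phase $t$ and let $x_n\sim yu_n^\alpha$ with $y>0$. By \eqref{eq:dual}, \eqref{eq:scale} and L\'evy's continuity theorem,
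\begin{equation}\label{eq:sigma}
\Sigma(x_n)/u_n-x_nu_n^{-\alpha}d(u_n)\distto U^t_y .
\end{equation}
The limit has no atoms because its L\'evy measure is infinite \cite[Theorem 27.4]{Sato}. Apply \eqref{eq:sigma} with $u_n=a_n$ and with $x_n$ equal to
\[
\frac{n}{\kappa^{-1}\log a_n+y},\qquad yn^\alpha,\qquad \vel(n+ya_n)
\]
in the cases (a), (b), (c), respectively, where now $y\in\R$ in (a) and (c). We find that $\Prob(\mu N_n<x_n)=\Prob(\Sigma(x_n)>n)$ converges to the probability of $\{U^t_1>y\}$, $\{U^t_y>1\}$ and $\{-U^t_1<y\}$, respectively. With \eqref{eq:replace} this proves (a)--(c).

If $\alpha=2$, then $r\beta^2=1$ and $\log\beta=\lc$. Proposition \ref{prop:key} and \eqref{eq:speed} give
\[
\psi(s)=\frac s\vel-s^2\sum_{m\ge0}\int\frac{w^2\,\nu(\dd w)}{1+\beta^msw}+O(|s|^2)
=\frac s\vel-\frac{\nu_2}{\lc}\,s^2\log\frac1{|s|}+O(|s|^2).
\]
So $(\Sigma(x)-x/\vel)/\sqrt{x\log x}$ is asymptotically centred Gaussian with variance $\nu_2/\lc$. Taking $x=\vel n+y\sqrt{n\log n}$ in \eqref{eq:dual} proves (d).

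We turn to the last assertion. Since $a_{n+1}/a_n\to1$, every phase occurs along some subsequence. So the whole sequence converges if and only if the limit law does not depend on $t$. This is equivalent to $\Psi_t$ not depending on $t$. In (a) and (c) the equivalence is clear. In (b) it follows from the scaling relation $\Prob(U^t_1>u)=\Prob(U^{tu}_{u^{-\alpha}}>1)$, $u>0$.

If $\Psi_t$ does not depend on $t$, neither does the L\'evy measure, so $y^\alpha\Pi(y)$ is constant. Conversely, suppose that $y^\alpha\Pi(y)$ is constant. For $\alpha\ne1$, $\Psi$ is then a multiple of $s^\alpha$, so $\Psi_t=\Psi$. For $\alpha=1$ it is a linear combination of $s\log s$ and $s$. Then $\Psi_t(s)-\Psi(s)$ is a multiple of $s\log t$, and it vanishes because $\Psi_\beta=\Psi_1=\Psi$.

Finally, $y^\alpha\Pi(y)$ is continuous and invariant under $y\mapsto\beta y$. With $\alpha_k:=\alpha+\imag\pi k/\lambda$ we have $r\beta^{\alpha_k}=1$, and so its Fourier coefficients in the variable $\log y$ are proportional to
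\[
\int_1^\beta y^{\alpha_k-1}\Pi(y)\,\dd y=\int\!\!\int_0^\infty y^{\alpha_k-1}e^{-y/w}\,\dd y\,\nu(\dd w)=\Gamma(\alpha_k)\int w^{\alpha_k}\,\nu(\dd w).
\]
The gamma function has no zeros, so $y^\alpha\Pi(y)$ is constant if and only if \eqref{eq:criterion} holds.
\end{proof}

If the row sums of a null array converge in law, then the summed tails of the entries converge to the tail of the limiting L\'evy measure at its continuity points \cite[Theorem 15.28]{Kal}. Thus \eqref{eq:sigma} gives $\mu^{-1}u_n^\alpha\,\Prob(\tau_2-\tau_1>u_n)\to t^\alpha\Pi(t)$ whenever $u_n$ has phase $t$. Hence, for $\alpha<2$,
\begin{equation}\label{eq:tail}
\Prob(\tau_2-\tau_1>u)\sim\mu\,\Pi(u)\asymp u^{-\alpha}\qquad\text{as }u\to\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm:as}}

At $\lambda=\lc$ the regeneration times resemble St.\ Petersburg sums, whose subsequential limits were found by Martin-L\"of \cite{ML}. Part (a) is a semistable counterpart of Mijnheer's law of the iterated logarithm for the asymmetric stable law of index one \cite{Mij}. Given \eqref{eq:tail}, part (b) is a form of Feller's theorem \cite{Fel} on sums with infinite mean.

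\begin{proof}[Proof of Theorem \ref{thm:as}(a)]
For $s>0$ we have $\Psi_t(s)/s=\Psi_{t/s}(1)-\kappa^{-1}\log s$, and $t\mapsto\Psi_t(1)$ is bounded by periodicity. So $\gamma(t):=\max_{s>0}(\Psi_t(s)-1)/s$ is bounded. The maximum is attained at a point $s(t)$ in a compact subset of $(0,\infty)$ that does not depend on $t$. Put
\[
S_j:=\tau_{j+1}-\tau_1,\qquad L(x):=\log\log x,\qquad u(x):=\frac x{L(x)},\qquad V_j:=\frac{S_j}{\mu j}-\frac{\log u(\mu j)}\kappa .
\]
We first show that $\liminf_jV_j=\gamma_*$ a.s.

\emph{Lower bound.} Fix $B>1$ and let $u_i:=u(B^i)$, $s_i:=s(u_i)$. The process
\[
j\mapsto\exp\big(-s_iS_j/u_i+\mu j\psi(s_i/u_i)\big)
\]
is a positive martingale with mean one. The probability that it ever exceeds $e^{BL(B^i)}$ is at most $(i\log B)^{-B}$, which is summable. Hence a.s., for all large $i$ and all $j$ with $B^{i+1}\le\mu j\le B^{i+2}$,
\[
\frac{S_j}{\mu j}\ge\frac{u_i\psi(s_i/u_i)-1}{s_i}=\gamma(u_i)+\frac{\log u_i}\kappa+o(1),
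\]
by \eqref{eq:scale}. For these $j$ we have $u(\mu j)\le B^2u_i$. So $\liminf_jV_j\ge\gamma_*-2\kappa^{-1}\log B$, and we let $B\downarrow1$.

\emph{Upper bound.} Fix $t>0$ and $y>\gamma(t)$. At $s=s(t)$ we have $\Psi_t'(s)=\gamma(t)$ and $\Psi_t(s)-s\Psi_t'(s)=1$. Since $\Psi_t''<0$, we can choose $s$ slightly below $s(t)$ and $\delta\in(0,1)$ such that $y_0:=\Psi_t'(s)<y$ and $\Psi_t(s)-sy_0<1-\delta$. Choose integers $j_i$ with $u(\mu j_i)\sim t\beta^{\lfloor i^{1+\delta}\rfloor}$ and write $L_i:=L(\mu j_i)$. By \eqref{eq:scale}, for each $s'>0$,
\[
\E\big[e^{-s'L_iV_{j_i}}\big]=e^{-L_i(\Psi_t(s')+o(1))}.
\]
Tilt $\Prob$ by a density proportional to $e^{-sL_iV_{j_i}}$. The exponential Markov inequality, applied with $s'$ on either side of $s$ and close to it, shows that $V_{j_i}\to y_0$ in probability under the tilted laws. Undoing the tilt, we get for large $i$
\[
\Prob(V_{j_i}\le y)\ge e^{-L_i(\Psi_t(s)-sy_0+o(1))}\ge(\log\mu j_i)^{-(1-\delta)} .
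\]
The right side is of order $i^{-(1-\delta^2)}$ and is not summable. The events $\{V_{j_i}-S_{j_{i-1}}/(\mu j_i)\le y\}$ are independent and have at least this probability. So infinitely many of them occur a.s. On the other hand, for every $\epsilon>0$,
\[
\Prob(S_{j_{i-1}}>\epsilon j_i)\le 2\mu j_{i-1}\psi\big(1/(\epsilon j_i)\big)=O\big((j_{i-1}/j_i)\log j_i\big),
\]
which is summable. So $S_{j_{i-1}}/j_i\to0$ a.s., and $\liminf_jV_j\le y$. This proves $\liminf_jV_j=\gamma_*$.

\emph{Inversion.} Let $F_y(x):=x(\kappa^{-1}\log u(x)+y)$. This function is eventually increasing, with derivative $O(\log x)$. By Lemma \ref{lem:reg}, $\rho_j=\mu j+O(j^{2/3})$ a.s. Replacing $\mu j$ by $\rho_{j+1}$ or $\rho_{j+2}$ thus changes $F_y(\mu j)$ by $o(j)$. If $y<\gamma_*$, it follows that $\tau_j\ge F_y(\rho_{j+1})$ for large $j$, and hence $n\ge F_y(X_n)$ for large $n$. If $y>\gamma_*$, then $n\le F_y(X_n)$ for infinitely many $n$ of the form $\tau_j$. Since $F_y^{-1}(n)\sim\kappa n/\log n$, we have
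\[
\frac{\kappa n}{F_y^{-1}(n)}=\log\frac{\kappa n}{\log n\,\log\log n}+\kappa y+o(1),
\]
and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}(b)]
Write $T_j:=\tau_{j+1}-\tau_j$. By \eqref{eq:tail} and summation by parts, $\E[f(T_1)]<\infty$ if and only if $\sum_nf(n)/n^2<\infty$.

If the expectation is infinite, the Borel--Cantelli lemma gives $\limsup_jf(T_j)/j=\infty$ a.s. Then $\liminf_j\rho_{j+1}/f(\tau_{j+1})=0$, as required.

If it is finite, then $f(n)/n\to0$. Since $f(n)/n$ is nonincreasing, $f$ is subadditive, so for $B\in\N$,
\[
f(\tau_{j+1})\le f(\tau_1)+f(Bj)+\sum_{i=1}^jf(T_i)\ind_{\{T_i>B\}} .
\]
Divide by $j$, let $j\to\infty$ and then $B\to\infty$. This gives $f(\tau_{j+1})/j\to0$ a.s. Hence $X_n/f(n)\ge\rho_{N_n}/f(\tau_{N_n+1})\to\infty$.

For the last assertion of the theorem, (a) gives $\limsup_n X_n\log n/n=\kappa$, and (b) with $f(n)=n/\log(n+2)$ gives $\liminf_n X_n\log n/n=0$. The increments of this sequence tend to zero, so every value in between is a limit point.
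\end{proof}

\section{Proof of the expansion for regeneration times}\label{sec:key}

We split the cluster into traps and show that the time spent in a deep trap is close to an exponential variable with a random mean. We then show that different traps in one piece interact only at a lower order.

\subsection{Traps}

The \emph{trap} at level $x$, its \emph{depth} and its \emph{occupation time} are
\[
\Tr_x:=\Cl_x\setminus\Cl_{x+1},\qquad D_x:=\max_{v\in\Tr_x}\x(v)-x,\qquad \Theta_x:=\sum_{v\in\Tr_x}L_v .
\]
Thus $\Tr_x$ consists of the vertices from which one has to go back exactly to level $x$ in order to reach $+\infty$. Measuring depth in this way follows \cite{FH}. The traps are finite and nonempty, and they partition $\Cl$. If $(x,o)$ is a gate, then $\Cl_x$ contains all vertices of $\Cl$ with level at least $x$. Therefore
\begin{equation}\label{eq:sum}
\tau_2-\tau_1=\sum_{\rho_1\le x<\rho_2}\Theta_x ,
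\end{equation}
and the summands are functions of the first piece.

The variable $L_v$ is dominated by a geometric variable with mean $\varpi(v)g(v,v)$. Write $\|\cdot\|_k$ for the norm in $L^k(P_\omega)$. By \eqref{eq:g1}, for each $k\ge1$,
\begin{equation}\label{eq:moments}
\|L_v\|_k\le C_k\beta^{\x(v)-x}\quad(v\in\Tr_x),\qquad \|\Theta_x\|_k\le C_k\beta^{D_x}.
\end{equation}

\begin{lemma}\label{lem:depth}
For $m,m'\ge0$ and $j\ge1$,
\[
\Ps(D_0\ge m)\le Cr^m,\qquad \Ps(D_0\ge m,\,D_j\ge m')\le C(r\Lambda_1)^{(m+m')/2}.
\]
\end{lemma}

\begin{proof}
Let $v\in\Tr_x$ with $\x(v)>x$. The component of $v$ in $\omega_{\ge x+1}$ is contained in $\Tr_x$ and meets level $x+1$. So if $D_x\ge m$, every slab $[y,y')$ inside $[x+1,x+m)$ has a crossing cluster in $\Tr_x$. It has another one in $\Cl_y$. The first bound follows from Lemma \ref{lem:env}(c).

For the second, let $I=[1,m)$ and $I'=[j+1,j+m')$, viewed as possibly empty sets of layers. The set $I\triangle I'$ consists of at most two slabs inside $I$ or $I'$, each with two crossing clusters. The slab $I\cap I'$ has three, which lie in the disjoint sets $\Tr_0$, $\Tr_j$ and $\Cl_{j+1}$. Applying Lemma \ref{lem:env}(c) from right to left bounds the probability by $Cr^{|I\triangle I'|}(r\Lambda_1)^{|I\cap I'|}$. Now use $r\le(r\Lambda_1)^{1/2}$.
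\end{proof}

\subsection{The time spent in a single deep trap}

Call $\phi:[0,\infty)\to\mathbb C$ a \emph{test function} if it is continuously differentiable with $\phi(0)=0$ and $|\phi'(y)|\le1+y$. Put
\[
I_m(\phi):=r^{-m}\,\E^*\big[\phi(\beta^{-m}\Theta_0);\,D_0=m\big],\qquad \bar\phi(w):=\int_0^\infty\phi(wy)e^{-y}\,\dd y .
\]

\begin{lemma}\label{lem:trap}
There is a measure $\nu$ on $[c,C]$, of mass at most $C$, such that
\[
\Big|I_m(\phi)-\int\bar\phi\,\dd\nu\Big|\le C\theta^m
\]
for all test functions $\phi$ and all $m\ge0$. The moment $\nu_1$ is positive and continuous in $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments} and Lemma \ref{lem:depth}, $|I_m(\phi)|\le C$. Let $k\ge1$ and $m\ge5k$. Let $\mathcal G$ be the event that $D_0=m$ and that neither $[k,2k)$ nor $[m-2k,m-k)$ has three crossing clusters. Cutting $[1,m)$ at the ends of either slab and using Lemma \ref{lem:env}(c), we get
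\begin{equation}\label{eq:bad}
\Ps(\{D_0=m\}\setminus\mathcal G)\le Cr^m\Lambda_1^k .
\end{equation}
On $\{D_0=m\}$, choose $z\in\Tr_0$ at level $m$. The edges between levels $0$ and $1$ separate $z$ from infinity. With \eqref{eq:g1} this gives $c_0\le g(z,z)\le C_0$, for constants that we now fix. Let $f(v):=g(v,z)/g(z,z)$ be the probability of hitting $z$ from $v$.

\smallskip
\emph{Step 1: the bottom of the trap.} Let $W$ be the set of vertices with level in $[m-k,m]$ whose component in $\omega_{\ge m-2k}$ is finite and meets level $m-2k$. Put
\[
M:=\beta^{-m}\sum_{v\in W}\varpi(v).
\]
This variable is $\F_{m-2k}$-measurable. On $\{D_0=m\}$, the set $W$ contains every vertex of $\Tr_0$ with level at least $m-k$, and $1\le M\le C$.

Each component in the definition of $W$ contains a crossing cluster of $[m-2k,m-k)$, and so does $\Cl_{m-2k}$. On $\mathcal G$ there is therefore only one such component, that of $z$. Hence $W=\{v\in\Tr_0:\x(v)\ge m-k\}$, and all of $W$ is connected to $z$ in $\omega_{\ge m-2k}$.

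Attach independent standard exponential variables to the times $n\ge0$. Let $\hat L_v$ be the sum of those attached to visits to $v$, divided by $\varpi(v)$. On $\mathcal G$, for $v\in W$,
\[
\|\hat L_v-L_v/\varpi(v)\|_2^2=g(Y_0,v)/\varpi(v)\le C\beta^{k-m}.
\]
The Markov property gives Kac's formula $E_\omega[\hat L_u\hat L_v]=(g(Y_0,u)+g(Y_0,v))\,g(u,v)$. With \eqref{eq:g1} and \eqref{eq:g2}, it yields
\[
\|\hat L_v-\hat L_z\|_2^2=2g(Y_0,v)\big(g(v,v)-g(v,z)\big)+2g(Y_0,z)\big(g(z,z)-g(v,z)\big)\le C\beta^{2k-m}.
\]
By \eqref{eq:moments}, the time spent in $\Tr_0\setminus W$ has norm at most $C\beta^{m-k}$. Altogether, $\|\beta^{-m}\Theta_0-M\hat L_z\|_2\le C\beta^{-k}$.

With probability $f(Y_0)$ the walk hits $z$, and then $\hat L_z$ is exponential with mean $g(z,z)$. Otherwise $\hat L_z=0$. Since $|\phi(y)-\phi(y')|\le|y-y'|(1+y+y')$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:step1}
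\big|E_\omega[\phi(\beta^{-m}\Theta_0)]-f(Y_0)\,\bar\phi(Mg(z,z))\big|\le C\beta^{-k}\qquad\text{on }\mathcal G .
\end{equation}

\smallskip
\emph{Step 2: the entrance of the trap.} For $v\in\Cl$ with $\x(v)\le k$, let $f_k(v)$ be the probability that the walk from $v$ first reaches level $2k$ outside $\Cl_k$. The vertex $u$ at which it first reaches that level belongs to a crossing cluster of $[k,2k)$. On $\mathcal G$ there are two such clusters. One lies in $\Cl_k$ and the other in the component of $z$ in $\omega_{\ge k}$. In the first case $f(u)\le C\beta^{-k}$ by \eqref{eq:g1}. In the second case $1-f(u)\le C\beta^{-k}$ by \eqref{eq:g2}. Thus $|f(v)-f_k(v)|\le C\beta^{-k}$ on $\mathcal G$.

The unit current from $z$ leaves the finite set $\{v\in\Tr_0:\x(v)\ge1\}$ through edges between levels $1$ and $0$. So
\[
1/g(z,z)=e^\lambda\sum\big(f(u)-f(v)\big),
\]
where the sum is over the open edges $\langle u,v\rangle$ with $u\in\Tr_0$, $\x(u)=1$ and $\x(v)=0$. Replace $f$ by $f_k$ on the right, and let $1/R$ be the point of $[1/C_0,1/c_0]$ closest to the result. Put $h:=f_k(Y_0)$.

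The pair $(h,R)$ is a function of $\sigma_{2k}$ and $(\xi_x)_{x<2k}$, and this function does not involve $m$. On $\mathcal G$ the pair is within $C\beta^{-k}$ of $(f(Y_0),g(z,z))$. Define
\[
\nu_{m,k}(\cdot):=r^{-m}\,\Es[h;\ MR\in\cdot\,,\ D_0=m].
\]
This is a measure on $[c,C]$ of mass at most $C$. On that interval $\bar\phi$ is bounded and Lipschitz, uniformly in $\phi$. From \eqref{eq:moments}, \eqref{eq:bad} and \eqref{eq:step1} we obtain
\begin{equation}\label{eq:step2}
\Big|I_m(\phi)-\int\bar\phi\,\dd\nu_{m,k}\Big|\le C(\beta^{-k}+\Lambda_1^k).
\end{equation}

\smallskip
\emph{Step 3: the middle of the trap.} For $x\le m$, label each undistinguished block of $\sigma_x$ with $-1$, $0$ or $1$, according as the highest level of its component in $\omega_{\ge x}$ is below, equal to or above $m$. Call the labelled state $\hat\sigma_x$.

For $x<m$, an undistinguished block at level $x$ gets the largest label among the blocks at level $x+1$ attached to it, or $-1$ if there is none. By \eqref{eq:doob}, $\hat\sigma_m,\hat\sigma_{m-1},\dots$ is therefore a finite Markov chain whose transition matrix involves neither $m$ nor $\lambda$. Once the label $0$ has disappeared, it cannot return. Let $\mathsf T$ be the restriction of the transition matrix to the labelled states that contain the label $0$.

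If this label survives $n$ steps, the slab traversed has two crossing clusters. So $\|\mathsf T^n\|\le Cr^n$. The layer consisting of all horizontal edges and no vertical edge fixes every labelled state. So $\mathsf T/r-\delta\,\mathrm{Id}$ has nonnegative entries for some $\delta>0$. The spectral radius of this matrix is one of its eigenvalues, and hence is at most $1-\delta$. It follows that every eigenvalue of $\mathsf T/r$ lies within distance $1-\delta$ of $\delta$. Thus it is equal to $1$ or has modulus less than $1$. The powers of $\mathsf T/r$ are bounded, so there is no nontrivial Jordan block at $1$. We conclude that $(\mathsf T/r)^n$ converges exponentially fast.

The event $\{D_0=m\}$ says that $0$ is the largest label among the blocks of $\hat\sigma_1$ that $\xi_0$ joins to the distinguished block. It forces the label $0$ to be present on all levels $1,\dots,m$. The Markov property at the levels $m-2k$ and $2k$ gives
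\[
\int\bar\phi\,\dd\nu_{m,k}=\sum_{\sigma,\sigma'}(\mathsf T/r)^{m-4k}(\sigma,\sigma')\;r^{-4k}\!\iint h\,\bar\phi(MR)\,\dd\mathsf a_\sigma(M)\,\dd\mathsf b_{\sigma'}(h,R).
\]
Here $\mathsf a_\sigma$ is the law of $M$ restricted to $\{\hat\sigma_{m-2k}=\sigma\}$, and $\mathsf b_{\sigma'}$ is the law of $(h,R)$ given $\hat\sigma_{2k}=\sigma'$, restricted to $\{D_0=m\}$. Neither measure depends on $m$; for $\mathsf a_\sigma$ this is translation invariance. Each has mass at most $Cr^{2k}$ by Lemma \ref{lem:env}(c). Replacing $m$ by $m+1$ therefore changes the integral by at most $C\theta^k$.

Take $k=\lfloor m/5\rfloor$. With \eqref{eq:step2} we get $|I_{m+1}(\phi)-I_m(\phi)|\le C\theta^m$. So $I_m(\phi)$ converges at an exponential rate. By \eqref{eq:step2} its limit is $\int\bar\phi\,\dd\nu$, where $\nu$ is any weak limit point of the measures $\nu_{m,\lfloor m/5\rfloor}$.

\smallskip
\emph{Step 4: the first moment.} For fixed $\omega$, $m$ and $k$, the numbers $M$, $h$ and $R$ are continuous in $\lambda$. Indeed, excursions to the left of the gate $Y_0$ return to it, so $h$ and $R$ are determined by hitting probabilities in a finite network. Taking $\phi(y)=y$ shows that $\nu_1$ is a locally uniform limit of the continuous functions $r^{-m}\Es[hMR;D_0=m]$.

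To see that $\nu_1>0$, consider the following event. The slab $[1,m)$ has two crossing clusters $A_1,A_2$, the layer $\xi_m$ is a single horizontal edge attached to $A_1$, and $\xi_0$ and $\xi_{m+1}$ are fully open. By \eqref{eq:doob} its probability is at least $c\Lambda_1^{-m}Z_2(m-1)\ge cr^m$. On this event $D_0=m$ and $A_2\subset\Tr_0$.

The walk reaches level $0$, whose vertical edges are all open. So it visits any given $v$ in that level with probability at least $c$, and $g(Y_0,v)\ge c$. The function $g(Y_0,\cdot)$ is harmonic on the finite set $A_2$, whose outer boundary in $\Cl$ lies in level $0$. Hence it is at least $c$ on $A_2$, and $E_\omega[\Theta_0]\ge c\beta^m$. This gives $\nu_1\ge c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $\nu$ and $\theta$ from Lemma \ref{lem:trap}. Choose $\varepsilon>0$ such that $\Lambda_1\beta^{2\varepsilon}<1$ and $\theta^{\min(\alpha,1)}\beta^\varepsilon<1$ on the given compact interval of biases. As $r\le\Lambda_1$, we have $2\varepsilon<\alpha$. Put $\zeta:=\min(\alpha+\varepsilon,2)$.

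Let $F$ be bounded and $j\ge0$. We claim that
\begin{equation}\label{eq:cycle}
\E\Big[\sum_{\rho_1\le x<\rho_2-j}F(\Theta_x,\Theta_{x+j})\Big]=\mu\,\E^*\big[F(\Theta_0,\Theta_j);\,\rho_1>j\big].
\end{equation}
For $x\ge0$, multiply $F(\Theta_x,\Theta_{x+j})$ by the indicator that $(x,x+j]$ contains no regeneration level. These variables are identically distributed under $\Prob^*$. This follows from translation invariance and the Markov property at the hitting time of the rightmost gate with level at most $x$. By Lemma \ref{lem:reg}(a) and the strong law, their averages converge a.s.\ to the left side of \eqref{eq:cycle} divided by $\mu$. Bounded convergence proves the claim.

For complex numbers $z_i$ of modulus at most one, the identity $1-\prod_iz_i=\sum_j(1-z_j)\prod_{i<j}z_i$ gives
\begin{equation}\label{eq:product}
\Big|1-\prod_iz_i\Big|\le\sum_i|1-z_i|,\qquad \Big|1-\prod_iz_i-\sum_i(1-z_i)\Big|\le\sum_{i<j}|1-z_i||1-z_j| .
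\end{equation}
We apply this to $z_x=e^{-s\Theta_x}$, $\rho_1\le x<\rho_2$, for which $|1-z_x|\le2|s\Theta_x|^{\zeta/2}$. By \eqref{eq:sum} and \eqref{eq:cycle},
\[
\Big|\E\big[1-e^{-s(\tau_2-\tau_1)}\big]-\mu\,\E^*\big[1-e^{-s\Theta_0}\big]\Big|\le4\mu|s|^\zeta\sum_{j\ge1}\E^*\big[(\Theta_0\Theta_j)^{\zeta/2};\,\rho_1>j\big].
\]
The Cauchy--Schwarz inequality under $P_\omega$, \eqref{eq:moments} and Lemma \ref{lem:depth} give, uniformly in $j\ge1$,
\[
\E^*\big[(\Theta_0\Theta_j)^{(\alpha+2\varepsilon)/2}\big]\le C\sum_{m,m'\ge0}(\Lambda_1\beta^{2\varepsilon})^{(m+m')/2}\le C .
\]
By H\"older's inequality and Lemma \ref{lem:reg}(b), the series over $j$ is therefore at most $C$.

Since $\zeta/2\le3\alpha/4$, we also have $\E^*[\Theta_0^{\zeta/2}]\le C$. The first inequality in \eqref{eq:product} then gives $|\E[1-e^{-s(\tau_2-\tau_1)}]|\le C|s|^{\zeta/2}$. Expanding the logarithm, we obtain for $|s|\le c$
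\begin{equation}\label{eq:single}
\psi(s)=\E^*\big[1-e^{-s\Theta_0}\big]+O(|s|^\zeta)=\sum_{m\ge0}r^m\big(\Phi(\beta^ms)+\Delta_m(\beta^ms)\big)+O(|s|^\zeta),
\end{equation}
where $\Delta_m(z):=I_m(y\mapsto1-e^{-zy})-\Phi(z)$.

Let $\delta_m:=I_m(y\mapsto y)-\nu_1$. Lemma \ref{lem:depth} shows that $\Delta_m$ is bounded by $C$. Apply Lemma \ref{lem:trap} to suitable multiples of $y$, $1-e^{-zy}$ and $1-e^{-zy}-zy$. For $\operatorname{Re}z\ge0$ we get
\[
|\delta_m|\le C\theta^m,\qquad|\Delta_m(z)|\le C\min(1,\theta^m|z|),\qquad|\Delta_m(z)-\delta_mz|\le C\theta^m\min(|z|,|z|^2).
\]
Note that $r\beta^\zeta\le\beta^\varepsilon$.

If $\zeta\le1$, then $|\Delta_m(z)|\le C\theta^{\alpha m}|z|^\zeta$. So $\sum_mr^m|\Delta_m(\beta^ms)|\le C|s|^\zeta$, and the proposition holds with $b=0$.

If $\zeta>1$, then $b:=\sum_m(r\beta)^m\delta_m$ satisfies $|b|\le C$, and $|\Delta_m(z)-\delta_mz|\le C\theta^m|z|^\zeta$. So $|\sum_mr^m\Delta_m(\beta^ms)-bs|\le C|s|^\zeta$, and the proposition again follows from \eqref{eq:single}.
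\end{proof}

\subsection{The ladder}\label{sec:ladder}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Besides $\one$ there are two states, which are mirror images of each other. After they are identified, the transfer matrix of Appendix \ref{app} becomes
\[
A=p\begin{pmatrix}p+2pq&2q^2\\ p&q\end{pmatrix}.
\]
Its eigenvalues are $\frac p2(1+2pq\pm\varsigma)$, where $\varsigma:=\sqrt{1+4p^2q^2}$. Their product is $p^3q$, and the larger one is $\Lambda_1$. Two crossing clusters require all horizontal edges to be open and all vertical edges to be closed, so $\Lambda_2=p^2q$. Hence $r=p^2q/\Lambda_1$ and the smaller eigenvalue is $pr$. In particular $r^2-(1+2pq)r+pq=0$. The first row of $\lim_n(A/\Lambda_1)^n=(A-pr\,\mathrm{Id})/(p\varsigma)$ is $(p+2pq-r,\ 2q^2)/\varsigma$.

Let $m\ge1$. A finite component of $\omega_{\ge1}$ cannot contain both vertices of a level, since $\Cl_1$ meets every positive level. So $D_0=m$ means that $\xi_0$ is fully open, that each of $\xi_1,\dots,\xi_{m-1}$ consists of the two horizontal edges, and that $\xi_m$ is a single horizontal edge. There are two choices for this edge if $\sigma_{m+1}=\one$ and one otherwise. Each choice has $\Q$-probability $(p^2q)^{m+1}$ and leads to $\sigma_0=\one$. By \eqref{eq:cylinder},
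\[
\Ps(D_0=m)=r^{m+1}\,\frac{2(p+2pq-r)+2q^2}{\varsigma}=\frac{2r(1+pq-r)}{\varsigma}\,r^m=\frac{2pq(1-r)}{\varsigma}\,r^m .
\]

Let $K$ be the effective conductance between the two vertices of level $0$ in the network formed by $(\xi_x)_{x<0}$. Given $\F_0$, on $\{\sigma_0=\one\}$, both horizontal edges of $\xi_{-1}$ are open with probability $p^2/\Lambda_1=r/q$. If they are not, $K=0$. If they are, then $\sigma_{-1}=\one$, and the vertical edge of $\xi_{-1}$ is open with conditional probability $p$. The two horizontal edges have resistance $e^\lambda$ each, and a shift by one level to the left multiplies conductances by $e^{-2\lambda}$. So the series and parallel laws show that, given $D_0=m$, the variable $K$ satisfies \eqref{eq:K}.

We use the notation from the proof of Lemma \ref{lem:trap}. On $\{D_0=m\}$, the current from $z$ runs along the trap to level $0$, changes rows, and leaves along the other row. As $\sum_{j\ge0}e^{-\lambda(2j+1)}=1/(2\sinh\lambda)$, we get
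\[
M=\frac{1+2\cosh\lambda}{1-e^{-2\lambda}}+O(\beta^{-k}),\qquad R=\frac1{\sinh\lambda}+\frac1{1+K}+O(\beta^{-k}).
\]
Now exchange the two rows in all layers $\xi_x$ with $x\ge0$. Since $\sigma_0=\one$, this preserves $\Ps(\,\cdot\mid D_0=m)$. It does not alter $K$, $Y_0$ or the network up to level $2k$, but it moves the trap to the other row. So it turns $h$ into $1-h$, and $h$ has conditional mean $1/2$ given $K$ and $D_0=m$. Letting $m\to\infty$ in $\nu_{m,\lfloor m/5\rfloor}$ gives the stated form of $\nu$. The formula for $\kappa=2\lc/\nu_1$ follows because $e^{-2\lc}=r$.

By \eqref{eq:K}, $0\le K\le e^{-\lambda}/2$. The ratio of two points in the support of $\nu$ is therefore at most
\[
1+\tfrac12e^{-\lambda}\sinh\lambda=1+\tfrac14(1-e^{-2\lambda})\le e^{\lambda/2}.
\]
So the arguments of the numbers $w^{\alpha+\imag\pi/\lambda}$, for $w$ in this support, lie in an interval of length $\pi/2$. Their integral cannot vanish, and \eqref{eq:criterion} fails at $k=1$.
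\end{proof}

\appendix

\section{The conditioned percolation measure}\label{app}

The existence of $\Ps$ and its Markov structure are due to Axelson-Fisk and H\"aggstr\"om \cite{AH1}. We derive them in the form needed here, together with the bounds on crossing clusters.

\begin{proof}[Proof of Lemma \ref{lem:env}]
(a) If a slab has $j$ crossing clusters, so does every slab inside it. Hence $Z_j$ is nonincreasing and $Z_j(n+n')\le Z_j(n)Z_j(n')$.

For a converse, let $j\le2$. Any $j$-element subset of $H$ can be turned into any other by moving one element at a time to a vacant neighbour. This holds because the transpositions along the edges of $H$ generate all permutations of $H$. Making one move per level, we find $n_0$ with the following property. Any $j$ vertices at level $0$ can be joined to any $j$ vertices at level $n_0$, in some order, by disjoint paths whose other vertices lie strictly between these levels.

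Take two slabs of lengths $n$ and $n'$ at distance $n_0$, each with $j$ crossing clusters. Join the clusters by such paths and close all other edges of the $n_0$ layers in between. The resulting slab has $j$ crossing clusters, so
\[
Z_j(n+n')\ge Z_j(n+n_0+n')\ge cZ_j(n)Z_j(n').
\]
Fekete's lemma, applied to $Z_j$ and to $cZ_j$, gives $\Lambda_j^n\le Z_j(n)\le C\Lambda_j^n$. In particular $\Lambda_j>0$, and $\Lambda_1\le Z_1(1)<1$.

Next, explore the clusters of the vertices of level $0$ in $[0,n)$, one after the other, until $j$ crossing clusters have been found. A further crossing cluster requires an open crossing of unexplored edges, and these edges are still i.i.d. Hence
\begin{equation}\label{eq:extra}
Z_{j+1}(n)\le Z_j(n)Z_1(n).
\end{equation}
Thus $\Lambda_2\le\Lambda_1^2$, that is, $r\le\Lambda_1$.

(b) On the states that can be reached from $\one$, let $A(\sigma,\sigma')$ be the $\Q$-probability that one layer turns $\sigma$ into $\sigma'$. The fully open layer turns every state into $\one$, so $A$ is irreducible and aperiodic. A slab with layers $\eta$ has a crossing cluster if and only if $\eta\one\ne\dagger$. So $Z_1(n)=\sum_\sigma A^n(\one,\sigma)$, and $\Lambda_1$ is the Perron eigenvalue of $A$.

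By the Perron--Frobenius theorem, $\Lambda_1^{-n}A^n(\sigma,\sigma')\to\varphi(\sigma)\tilde\varphi(\sigma')$. Here $\varphi$ and $\tilde\varphi$ are positive right and left eigenvectors with $\sum_\sigma\varphi(\sigma)\tilde\varphi(\sigma)=1$. Consequently, given a crossing of $[-N_1,N_2)$, the $\Q$-probability of $(\xi_x,\dots,\xi_{y-1})=\eta$ converges to
\begin{equation}\label{eq:cylinder}
\Ps\big((\xi_x,\dots,\xi_{y-1})=\eta\big)=\Lambda_1^{x-y}\,\Q(\eta)\sum_\sigma\varphi(\eta\sigma)\tilde\varphi(\sigma).
\end{equation}
This is the law of the layers in a stationary Markov chain run from right to left. In state $\sigma$, the chain picks the layer $\eta$ with probability $\Q(\eta)\varphi(\eta\sigma)/(\Lambda_1\varphi(\sigma))$ and moves to $\eta\sigma$.

Fully open layers occur infinitely often in both directions, and each resets the chain to $\one$. The chain never enters $\dagger$, so all these layers belong to one cluster, which is the only infinite one. Likewise, the fully open layers in $\omega_{\ge x}$ belong to its only infinite component, and that component meets level $x$. The state of the chain at level $x$ is therefore $\sigma_x$, and \eqref{eq:doob} follows.

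(c) By \eqref{eq:doob}, the conditional probability of at least $j$ crossing clusters is at most $C\Lambda_1^{x-y}Z_j(y-x)$. Apply (a) and \eqref{eq:extra}.
\end{proof}

\end{document}
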